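\documentclass[numbers=enddot,12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks=true]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Epk}{\operatorname{Epk}}

\begin{document}

\title{Shuffle-compatibility by cutting: the exterior peak set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{***}

This note gives a short proof that the exterior peak set $\Epk$ is
shuffle-compatible. The result was conjectured by Gessel and Zhuang \cite{GZ}
and proved by Grinberg \cite[Theorem 2.48]{Gr}. No result from these or other
papers is needed in the proof.

The idea is that cutting a permutation next to a peak destroys the peak. The
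shuffles whose peaks are all destroyed by given cuts can be counted piece by
piece. If the cuts are made at random, then different peaks are destroyed
independently, and so the average of this count is the generating function of
$\Epk$ over all shuffles.

Section \ref{sect.notations} fixes the terminology. Section \ref{sect.cut}
carries out the argument just described (Theorem \ref{thm.main}). In Section
\ref{sect.LR}, we read off from the same count the stronger statement that
$\Epk$ is LR-shuffle-compatible (Theorem \ref{thm.LR}), which is also due to
Grinberg \cite[Theorem 3.12 \textbf{(c)}]{Gr}.

\subsection*{Acknowledgments}

Counting shuffles piece by piece is the method used for the descent set in
\cite[Lemma 2.8]{GZ}, where all pieces are increasing. Peakless pieces come from
the enriched $P$-partitions of Stembridge \cite{St}, and monotone end pieces
from their variants in \cite{Pe} and \cite{Gr}. In particular, Proposition
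\ref{prop.count} below, which we prove directly, is what one gets by comparing
coefficients in the product rule \cite[Corollary 2.42]{Gr}. Building a peakless
word from the inside out, as in Lemma \ref{lem.piece}, is familiar from shelf
shuffling \cite{DFH}.

We have not found the random cutting identity (\ref{eq.random}) in the
literature, nor the direct count of left shuffles in Section \ref{sect.LR}. The
identity takes the place of the linear independence result
\cite[Proposition 2.44]{Gr}. Both rest on the fact that peaks are never
adjacent.

\subsection{Remark on alternative proofs}

The proof in \cite{Gr} develops a generalization of enriched $P$-partitions,
multiplies their generating functions, and shows that these are linearly
independent. The simplest earlier proof known to us is the bijective one of
Baker-Jarvis and Sagan \cite[Lemma 3.1, Corollary 3.2, Theorem 4.2]{BS}. It has
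three stages. An induction composes involutions to show that the relative order
between the letters of the two permutations is irrelevant. A chain of five
equalities then reduces the theorem to the case where one permutation lies
entirely below the other and only the lower one is changed. Finally, a second
bijection is checked against eleven local configurations.

The proof below treats the two permutations symmetrically and leaves them as
they are. It needs no relabeling, no reduction to a special case, no induction
and no list of configurations. It ends in an explicit formula for the
distribution, although not in a bijection. LR-shuffle-compatibility, which
\cite[Theorem 3.9]{Gr} obtains from an auxiliary notion and a further induction,
comes from keeping some of the terms of this formula.

\section{\label{sect.notations}Notations and definitions}

\subsection{Permutations and peaks}

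We write $[n]=\{1,2,\ldots,n\}$ for each integer $n\geq 0$.

\begin{definition}
\textbf{(a)} An \textit{$n$-permutation} is a word $\pi=\pi_1\pi_2\cdots\pi_n$
of $n$ distinct positive integers. We write $|\pi|=n$.

\textbf{(b)} A \textit{peak} of a word is a letter that has two neighbors and is
larger than both. A word without peaks is called \textit{peakless}. The empty
word counts as peakless, increasing and decreasing.

\textbf{(c)} The \textit{exterior peak set} $\Epk\pi$ of an $n$-permutation
$\pi$ consists of those $i\in[n]$ for which $\pi_i$ is a peak of the padded word
$0\pi 0$.
\end{definition}

For instance, $\Epk(3142)=\{1,3\}$. The set $\Epk\pi$ never contains two
consecutive integers. It is nonempty if $\pi$ is nonempty, because it contains
the position of the largest letter.

\subsection{Shuffles}

\begin{definition}
\textbf{(a)} Let $\pi$ and $\sigma$ be \textit{disjoint} permutations, meaning
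that they share no letter. A \textit{shuffle} of $\pi$ and $\sigma$ is an
arrangement of all their letters that has both $\pi$ and $\sigma$ as
subsequences. The set of these shuffles is called $S(\pi,\sigma)$.

\textbf{(b)} To say that $\Epk$ is \textit{shuffle-compatible} is to say that,
for disjoint $\pi$ and $\sigma$, the multiset of the sets $\Epk\tau$ with
$\tau\in S(\pi,\sigma)$ is determined by $|\pi|$, $|\sigma|$, $\Epk\pi$ and
$\Epk\sigma$.
\end{definition}

\section{\label{sect.cut}Cuttings and the exterior peak set}

\subsection{Peakless shuffles}

\begin{lemma}
\label{lem.piece}Let $\alpha$ and $\beta$ be disjoint permutations.

\textbf{(a)} They have one increasing shuffle if both are increasing, and none
otherwise. The same holds for ``decreasing''.

\textbf{(b)} They have no peakless shuffle unless both are peakless. If both are
peakless, then they have two peakless shuffles when both are nonempty, and one
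otherwise.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.piece}.]
\textbf{(a)} The only candidate is the sorted list of all the letters.

\textbf{(b)} A permutation is peakless exactly when it decreases to its smallest
letter and increases from there on. Equivalently, each letter stands to the left
of all smaller letters or to the right of all smaller letters. This property
passes to subsequences, which gives the first claim.

Now let $\alpha$ and $\beta$ be peakless and nonempty (the empty case is clear).
Every peakless arrangement of their letters arises exactly once by writing down
the smallest letter and attaching the others, in increasing order, at the left
or the right end. The result has $\alpha$ as a subsequence if and only if the
letters preceding $\min\alpha$ in $\alpha$ are attached on the left and those
following it are attached on the right. The same goes for $\beta$. So the only
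free choice is the side on which the larger of $\min\alpha$ and $\min\beta$ is
attached.
\end{proof}

\subsection{Cuttings}

An $n$-permutation has \textit{gaps} $0,1,\ldots,n$, where gap $g$ has $g$
letters to its left. Thus the $i$-th letter lies between the gaps $i-1$ and $i$.

\begin{definition}
Let $\pi$ be an $n$-permutation.

\textbf{(a)} A \textit{cutting} of $\pi$ is a tuple $a=(a_1,\ldots,a_k)$ of
integers with $k\geq1$ and $0\leq a_1\leq\cdots\leq a_k\leq n$. Cutting at the
gaps $a_1,\ldots,a_k$ splits $\pi$ into \textit{pieces}
$\pi^{(0)},\pi^{(1)},\ldots,\pi^{(k)}$, some of which may be empty.

\textbf{(b)} The cutting $a$ \textit{flattens} $\pi$ if, for each $i\in\Epk\pi$,
at least one of $i-1$ and $i$ is an entry of $a$.
\end{definition}

The same cuts split $0\pi0$ into the words
$0\pi^{(0)},\pi^{(1)},\ldots,\pi^{(k-1)},\pi^{(k)}0$. The peaks of these words
are the peaks of $0\pi0$ that have no cut next to them. Hence $a$ flattens $\pi$
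if and only if all these words are peakless, that is, if and only if
\begin{equation}
\pi^{(0)}\text{ is increasing,}\quad
\pi^{(1)},\ldots,\pi^{(k-1)}\text{ are peakless,}\quad
\pi^{(k)}\text{ is decreasing.}
\label{eq.flat}
\end{equation}

\begin{proposition}
\label{prop.count}Let $\pi$ and $\sigma$ be disjoint permutations, and let
$c=(c_1,\ldots,c_k)$ be a cutting of their shuffles. Then the number of
$\tau\in S(\pi,\sigma)$ flattened by $c$ is
\begin{equation}
f(c)=\sum_{(a,b)}
2^{\left|\{j\in[k-1]\ \mid\ a_j<a_{j+1}\text{ and }b_j<b_{j+1}\}\right|},
\label{eq.count}
\end{equation}
where the sum is over all pairs of cuttings with $k$ entries such that $a$
flattens $\pi$, $b$ flattens $\sigma$, and $a+b=c$ entrywise. In particular, for
given $c$, this number is determined by $|\pi|$, $|\sigma|$, $\Epk\pi$ and
$\Epk\sigma$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.count}.]
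Say that a shuffle $\tau$ has \textit{type} $(a,b)$ if, for each $j$, its first
$c_j$ letters consist of $a_j$ letters of $\pi$ and $b_j$ letters of $\sigma$.
The possible types are the pairs of a cutting $a$ of $\pi$ and a cutting $b$ of
$\sigma$ with $a+b=c$. Choosing a shuffle of type $(a,b)$ amounts to choosing
its pieces $\tau^{(j)}\in S(\pi^{(j)},\sigma^{(j)})$ independently for
$j=0,1,\ldots,k$.

By Lemma \ref{lem.piece}, the pieces of $\tau$ can satisfy (\ref{eq.flat}) only
if those of $\pi$ and those of $\sigma$ do. When they do, the lemma leaves two
choices for each $j\in[k-1]$ such that $\pi^{(j)}$ and $\sigma^{(j)}$ are both
nonempty, and one choice for every other $j$. Summing over all types gives
(\ref{eq.count}).
\end{proof}

\begin{example}
Let $\pi=314$, $\sigma=2$ and $c=(1,4)$. The sum (\ref{eq.count}) has two terms.
The pair $a=(1,3)$, $b=(0,1)$ contributes $2$, for the shuffles $3|214|$ and
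$3|124|$. The pair $a=(0,3)$, $b=(1,1)$ contributes $1$, for the shuffle
$2|314|$. In the remaining shuffle $3|142|$, the peak $4$ survives.
\end{example}

\subsection{Cutting at random}

\begin{theorem}
\label{thm.main}The exterior peak set is shuffle-compatible.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.main}.]
Let $\pi$ and $\sigma$ be disjoint permutations, and let $N=|\pi|+|\sigma|$. We
may assume that $N>0$. Set $x_0=1$, and let $x_1,\ldots,x_N$ be real numbers
between $0$ and $1$. Cut each gap $g$ independently with probability $1-x_g$.
Thus gap $0$ is never cut, and a given $C\subseteq[N]$ is the set of cut gaps
with probability
\[
w(C)=\prod_{g\in C}(1-x_g)\prod_{g\in[N]\setminus C}x_g .
\]
We regard a nonempty $C$ as a cutting by listing it in increasing order.

Let $\tau$ be an $N$-permutation. For $i\in\Epk\tau$, at least one of the gaps
$i-1$ and $i$ is cut with probability $1-x_{i-1}x_i$. These events are
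independent, since the pairs $\{i-1,i\}$ with $i\in\Epk\tau$ are disjoint. They
cannot all occur for $C=\varnothing$, since $\Epk\tau\neq\varnothing$. Therefore
\begin{equation}
\prod_{i\in\Epk\tau}(1-x_{i-1}x_i)
=\sum_{\substack{\varnothing\neq C\subseteq[N];\\ C\text{ flattens }\tau}}w(C).
\label{eq.random}
\end{equation}
Both sides are polynomials, so this holds for all real $x_1,\ldots,x_N$.

Now take any real numbers $t_1,\ldots,t_N$ different from $1$, and define
$x_i=(1-t_i)/x_{i-1}$ successively for $i=1,\ldots,N$. Then $1-x_{i-1}x_i=t_i$,
and summing (\ref{eq.random}) over all shuffles gives
\begin{equation}
\sum_{\tau\in S(\pi,\sigma)}\ \prod_{i\in\Epk\tau}t_i
=\sum_{\varnothing\neq C\subseteq[N]}w(C)\,f(C).
\label{eq.main}
\end{equation}
By Proposition \ref{prop.count}, the right-hand side depends on $\pi$ and
$\sigma$ only through $|\pi|$, $|\sigma|$, $\Epk\pi$ and $\Epk\sigma$. These
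data thus determine the polynomial on the left at every point of
$(\mathbb{R}\setminus\{1\})^N$, and hence determine its coefficients. The
coefficient of $\prod_{i\in\Lambda}t_i$ is the number of shuffles $\tau$ with
$\Epk\tau=\Lambda$. This proves Theorem \ref{thm.main}.
\end{proof}

\section{\label{sect.LR}LR-shuffle-compatibility}

The cuts used above avoid gap $0$. This lets us keep track of the first letter
of a shuffle as well. The following notions are taken from \cite[Section 3]{Gr}.

\begin{definition}
\textbf{(a)} Let $\pi$ and $\sigma$ be disjoint and nonempty. Their \textit{left
shuffles} are the shuffles that begin with $\pi_1$, and their \textit{right
shuffles} are those that begin with $\sigma_1$.

\textbf{(b)} To say that $\Epk$ is \textit{LR-shuffle-compatible} is to say that
the multiset of its values on the left shuffles and the multiset of its values
on the right shuffles are each determined by $|\pi|$, $|\sigma|$, $\Epk\pi$,
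$\Epk\sigma$ and whether $\pi_1>\sigma_1$.
\end{definition}

\begin{theorem}
\label{thm.LR}The exterior peak set is LR-shuffle-compatible.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.LR}.]
Exchanging $\pi$ with $\sigma$ exchanges left with right shuffles, so we may
assume that $\pi_1>\sigma_1$. Let $c$ be a cutting with $c_1>0$, and let $\tau$
be a shuffle of type $(a,b)$ flattened by $c$. The piece $\tau^{(0)}$ is
nonempty and increasing, so $\tau$ begins with the smallest letter of this
piece. If $b_1=0$, then $\tau^{(0)}$ is a prefix of $\pi$, and $\tau$ is a left
shuffle. If $b_1>0$, then $\tau^{(0)}$ contains the letter $\sigma_1<\pi_1$, so
$\tau$ does not begin with $\pi_1$ and is a right shuffle.

Hence the left shuffles flattened by $c$ are counted by the terms of
(\ref{eq.count}) with $b_1=0$, and the right shuffles by the terms with $b_1>0$.
Both partial sums are determined by $c$, $|\pi|$, $|\sigma|$, $\Epk\pi$ and
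$\Epk\sigma$. Summing (\ref{eq.random}) over the left shuffles alone, or over
the right shuffles alone, gives (\ref{eq.main}) for these shuffles, with the
corresponding partial sum in place of $f(C)$. As before, this determines the
coefficients of the left-hand side. This proves Theorem \ref{thm.LR}.
\end{proof}

\end{document}
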